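# Universal covers of algebras without parallel arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that a finite-dimensional algebra in characteristic zero has a universal Galois covering, and a presentation with largest fundamental group, if its quiver has no double bypass. We prove this for every quiver without parallel arrows, allowing loops, oriented cycles, double bypasses and arbitrary relations. The theorem also holds in characteristic $p$ when $\operatorname{rad}^{p+2}A=0$, and this bound is optimal. For quivers without double bypass the optimal bound is $\operatorname{rad}^{2p}A=0$. For arbitrary quivers in characteristic zero, we give a criterion for the existence of a universal cover and prove that finitely many Galois coverings always dominate all the others.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A$ is a basic connected finite-dimensional $k$-algebra, with radical $J$ and quiver $Q$. We fix a complete set $(e_x)_{x\in Q_0}$ of primitive orthogonal idempotents and put $E=\bigoplus ke_x$. We write $\operatorname{Aut}_E(A)$ for the group of automorphisms fixing every $e_x$. We say that $Q$ has *no parallel arrows* if there is at most one arrow $x\to y$ for each ordered pair $(x,y)$, including $x=y$.

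A *presentation* is a surjection $\nu:kQ\to A$ with $\nu(e_x)=e_x$ and admissible kernel $I$. Martínez-Villa and de la Peña [MP] attach to it a homotopy relation $\sim_I$ on the walks of $Q$, a fundamental group $\pi_1(Q,I)$, and a Galois covering $F_\nu:\widetilde A_\nu\to A$ with that group. All three depend on $\nu$.

As in [L1], a *connected Galois covering* $F:\mathcal C\to A$ is one in which $\mathcal C$ is connected and locally bounded. We say that $F_0:\mathcal C_0\to A$ *dominates* $F$ if
$$F\circ F'=\theta\circ F_0$$
for some $k$-linear functor $F':\mathcal C_0\to\mathcal C$ and some $\theta\in\operatorname{Aut}_E(A)$. If $F'$ is an isomorphism, the two coverings are *equivalent*. A *universal cover* is a connected Galois covering that dominates all the others.

### Previous results

A *bypass* is a pair $(\alpha,u)$ consisting of an arrow and a different path parallel to it. A *double bypass* is a pair of bypasses $(\alpha,u),(\beta,v)$ with $\beta$ occurring in $u$. A quiver without double bypass has neither parallel arrows nor oriented cycles.

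Beyond the representation-finite case [Ga], the best results I know are the following.

* Le Meur [L1] assumed that $\operatorname{char}k=0$ and that $Q$ has no double bypass. He found a presentation whose fundamental group surjects naturally onto all the others, and whose covering is universal.
* Le Meur [L2] obtained a universal cover, in any characteristic, for monomial algebras without oriented cycles and without parallel arrows.
* For constricted algebras, the fundamental group is independent of the presentation (Bardzell–Marcos [BM]), and there is a universal grading (Cibils–Redondo–Solotar [CRS]).
* Le Meur [L3] and Briggs–Rubio y Degrassi [BR] related the groups $\operatorname{Hom}(\pi_1(Q,I),k)$ to maximal tori of $HH^1(A)$. The results of [BR] apply to all algebras, but concern only abelian quotients of the fundamental groups.

The question whether either hypothesis of [L1] can be dropped is recorded by Bustamante and Castonguay [BC]. They refute an extension to all triangular algebras proposed by F. Xu. Their counterexample has parallel arrows, as does the example of Geiss and de la Peña discussed in [L2].

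### New results

**Theorem A.** *Suppose that $Q$ has no parallel arrows and that one of the following holds:*

* *(i) $\operatorname{char}k=0$;*
* *(ii) $\operatorname{char}k=p>0$ and $J^{p+2}=0$;*
* *(iii) $\operatorname{char}k=p>0$, $Q$ has no double bypass, and $J^{2p}=0$.*

*Then:*

1. *There is a presentation $\nu_0$, with kernel $I_0$, such that $\sim_{I_0}$ is contained in $\sim_I$ for the kernel $I$ of every presentation. Thus the identity on walks induces a surjection $\pi_1(Q,I_0)\twoheadrightarrow\pi_1(Q,I)$.*
2. *For any such $\nu_0$, the covering $F_{\nu_0}$ is universal. More precisely, if $F$ is a connected Galois covering with group $G$, then $FF'=\theta F_{\nu_0}$, where $\theta\in\operatorname{Aut}_E(A)$ and $F'$ is a Galois covering whose group $N$ fits into an exact sequence $1\to N\to\pi_1(Q,I_0)\to G\to1$.*
3. *The map $N\mapsto\widetilde A_{\nu_0}/N$ is a bijection from the normal subgroups of $\pi_1(Q,I_0)$ to the equivalence classes of connected Galois coverings of $A$.*

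Both bounds are optimal for every prime.

**Theorem B.** *Let $\operatorname{char}k=p>0$.*

1. *There is an algebra with $J^{p+3}=0$, without oriented cycles or parallel arrows, that has no universal cover.*
2. *There is an algebra with $J^{2p+1}=0$, without double bypass, for which assertion 1 of Theorem A fails. Moreover, no finite family of its connected Galois coverings dominates all of them.*

The characteristic $2$ example in [L1] shows that the proof given there needs characteristic zero. That algebra nevertheless satisfies assertion 1 of Theorem A. Theorem B(2) shows that the assertion itself can fail.

The last theorem allows parallel arrows. Gradings, defined in §2, are by arbitrary groups.

**Theorem C.** *Let $\operatorname{char}k=0$ and let $Q$ be arbitrary.*

1. *Two $G$-gradings of $A$ that agree on $J/J^2$ are conjugate by an automorphism inducing the identity on $J/J^2$. The algebra $A$ has a universal cover if and only if, for any two gradings $\Gamma,\Gamma'$, there is $\theta\in\operatorname{Aut}_E(A)$ such that $\theta\Gamma$ and $\Gamma'$ commute on $J/J^2$.*
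2. *Suppose there are ideals $J=L_0\supseteq\dots\supseteq L_r=J^2$, homogeneous for every grading, with $\dim e_y(L_i/L_{i+1})e_x\le1$ for all $i,x,y$. Then $A$ has a universal cover.*
3. *There are finitely many presentations $\nu_1,\dots,\nu_n$ such that every connected Galois covering of $A$ is dominated by some $F_{\nu_j}$.*
4. *If $Q$ is strongly connected, then all algebras with quiver $Q$ have universal covers if and only if $Q$ has no parallel arrows.*

Gradings by abelian groups can be studied through diagonalizable subgroups of $\operatorname{Aut}_E(A)$. This is not possible for general groups. Instead, we regard two gradings as two multiplications on one vector space, and make these multiplications agree order by order, as in deformation theory [Ge]. Each correction comes from projecting onto degree-preserving maps. This adapts the idea of Richardson's tangent space argument [Ri].

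## 2. Presentations, gradings and coverings

The dictionary in this section is essentially that of Green [Gr] and Cibils–Marcos [CM].

A *grading* $\Gamma$ of $A$ by a group $G$ is a decomposition $J=\bigoplus_{g\in G}J_g$ into $E$-subbimodules with $J_gJ_h\subseteq J_{gh}$. We put $A_1=E\oplus J_1$ and $A_g=J_g$ for $g\ne1$. The *components* of $\Gamma$ are the nonzero spaces $e_yJ_ge_x$. For $\theta\in\operatorname{Aut}_E(A)$, the grading $\theta\Gamma$ is given by the spaces $\theta(J_g)$.

Two gradings of a vector space *commute* if their projections commute. Equivalently, the space is spanned by elements homogeneous for both.

A *weight* is a map $w:Q_1\to G$, extended multiplicatively to walks. Paths are composed from right to left. A *minimal relation* of $I$ is a nonzero element of some $e_yIe_x$ with no proper nonzero subsum in $I$. The relation $\sim_I$ is the equivalence relation, compatible with concatenation, generated by cancelling an arrow against its inverse and by identifying paths that occur in one minimal relation.

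The ideal $I$ is spanned by its minimal relations. If $I$ is $w$-homogeneous, then so is each minimal relation. Hence
$$I\text{ is }w\text{-homogeneous}\iff w\text{ is constant on the classes of }\sim_I.\tag{2.1}$$
In that case $\nu$ and $w$ define a grading $\Gamma(\nu,w)$ of $A$.

A presentation $\nu$ is *adapted* to $\Gamma$ if $\nu(\alpha)$ is homogeneous for every arrow $\alpha$. Then $\Gamma=\Gamma(\nu,w)$, where $w(\alpha)=\deg\nu(\alpha)$. Every grading has an adapted presentation, obtained by lifting homogeneous bases of the spaces $e_y(J/J^2)e_x$.

The smash product $A\#\Gamma$ has objects $Q_0\times G$ and morphism spaces
$$\operatorname{Hom}\big((x,s),(y,t)\big)=e_yA_{t^{-1}s}e_x.$$
It is locally bounded, and its projection to $A$ is a Galois covering with group $G$.

Conversely, every Galois covering with group $G$ is isomorphic over $A$ to the smash product of a $G$-grading of the $k$-category $A$ [CM]. If the covering is locally bounded, this is a grading in our sense. Indeed, an invertible element of $e_xAe_x$ of degree $g\ne1$ would give an isomorphism between distinct objects. So all homogeneous elements of degree $\ne1$ lie in $J$, and $J$ is homogeneous.

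Fix a vertex $x_0$ and walks $\gamma_x$ from $x_0$ to $x$, with $\gamma_{x_0}$ trivial. For a presentation $\nu$ with kernel $I$, put
$$w_I(\alpha)=[\gamma_y^{-1}\alpha\gamma_x]\in\pi_1(Q,I)\quad(\alpha:x\to y),\qquad \Gamma_\nu=\Gamma(\nu,w_I).$$
Two parallel walks have the same $w_I$-weight exactly when they are homotopic. By (2.1), it follows that
$$\text{if $\nu$ is adapted to $\Gamma$, each component of $\Gamma_\nu$ lies in a component of $\Gamma$.}\tag{2.2}$$

The covering $F_\nu$ of [MP] is the projection $A\#\Gamma_\nu\to A$. Under this identification, the homotopy class of a walk $\gamma$ from $x_0$ to $x$ corresponds to the object $(x,[\gamma^{-1}\gamma_x])$.

**Lemma 2.1.** *Let $F:A\#\Gamma\to A$ be a connected Galois covering with group $G$, and let $\theta\in\operatorname{Aut}_E(A)$.*

*(a) Let $\nu$ be a presentation with kernel $I$ such that $\theta\nu$ is adapted to $\Gamma$. Then there are a surjection $\lambda:\pi_1(Q,I)\to G$ and a Galois covering $F'$ with group $\ker\lambda$ such that $FF'=\theta F_\nu$.*

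*(b) If $A\#\Gamma_0\to A$ dominates $F$ by means of $\theta$, and $\nu$ is adapted to $\Gamma_0$, then $\theta\nu$ is adapted to $\Gamma$.*

*Proof.* (a) Write $\Gamma=\Gamma(\theta\nu,w)$. By (2.1), the formula $\lambda([\gamma])=w(\gamma)$ defines a homomorphism.

Each nonzero space $\operatorname{Hom}((x,s),(y,t))$ contains the image of a path of weight $t^{-1}s$. A zigzag of nonzero morphisms from $(x_0,g)$ to $(x_0,1)$ therefore gives a closed walk of weight $g$. So $\lambda$ is surjective.

Define $F'(x,s)=(x,\lambda(s)w(\gamma_x)^{-1})$ on objects, and let $F'$ act by $\theta$ on morphisms. For a path $\xi:x\to y$ we have
$$w(\xi)=w(\gamma_y)\,\lambda(w_I(\xi))\,w(\gamma_x)^{-1}.$$
This shows that $F'$ is a functor. It also shows that, for any object $c$ over $y$, the functor $F'$ induces an isomorphism
$$\bigoplus_{t:\,F'(y,t)=c}\operatorname{Hom}\big((x,s),(y,t)\big)\longrightarrow\operatorname{Hom}\big(F'(x,s),c\big),$$
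because the two sides are spanned by the images of the same paths under $\nu$ and $\theta\nu$ respectively.

Finally, $F'$ is invariant under $N=\ker\lambda$, it is surjective on objects, and its fibres are the $N$-orbits. Thus it induces an isomorphism $\widetilde A_\nu/N\cong A\#\Gamma$.

(b) Let $F_0$ be the projection of $A\#\Gamma_0$. Each $\nu(\alpha)$ equals $F_0(f)$ for a single morphism $f$. So $\theta\nu(\alpha)=F(F'f)$ is $\Gamma$-homogeneous. ∎

Call a set of presentations *complete* if every grading has an adapted presentation $\theta\nu$, with $\nu$ in the set and $\theta\in\operatorname{Aut}_E(A)$. Call $\nu$ *universal* if $\{\nu\}$ is complete.

**Corollary 2.2.** *If $\{\nu_1,\dots,\nu_n\}$ is complete, then every connected Galois covering is dominated by some $F_{\nu_j}$. Conversely, if $n$ connected Galois coverings together dominate all the others, then there is a complete set of at most $n$ presentations.*

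*Proof.* The first claim is Lemma 2.1(a). For the second, choose presentations $\nu_j$ adapted to the gradings of the given coverings. Let $\Gamma$ be any grading, with adapted presentation $\nu$. Lemma 2.1(b), applied to $F_\nu$, shows that some $\theta\nu_j$ is adapted to $\Gamma_\nu$. By (2.2) it is adapted to $\Gamma$. ∎

**Proposition 2.3.** *The following are equivalent:*

* *(a) $A$ has a universal cover;*
* *(b) $A$ has a universal presentation;*
* *(c) for any two gradings $\Gamma,\Gamma'$ there is $\theta\in\operatorname{Aut}_E(A)$ such that $\theta\Gamma$ commutes with $\Gamma'$.*

*Proof.* Corollary 2.2 gives (a) ⇔ (b). Two gradings with a common adapted presentation commute, so (b) implies (c).

Assume (c), and choose a grading $\Gamma_0$ with the largest possible number of components. This number is at most $\dim J$. Given $\Gamma$, choose $\theta$ such that $\theta\Gamma_0$ commutes with $\Gamma$. The intersections of their homogeneous parts form a grading by the product of the two groups.

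By maximality, no component of $\theta\Gamma_0$ splits in this refinement. So each component of $\theta\Gamma_0$ lies in a component of $\Gamma$. Hence any presentation adapted to $\Gamma_0$ is universal. ∎

## 3. Making two gradings commute

Consider a filtration by $E$-subbimodules
$$J=\mathcal F^m\supseteq\mathcal F^{m+1}\supseteq\cdots,\qquad \mathcal F^i\mathcal F^j\subseteq\mathcal F^{i+j},$$
where $m\ge0$ and $\mathcal F^i=0$ for large $i$. Put $V^i=\mathcal F^i/\mathcal F^{i+1}$ and $V=\bigoplus_{i\ge m} V^i$.

**Theorem 3.1.** *Assume that $\operatorname{char}k=0$, or that $\operatorname{char}k=p$ and $\mathcal F^{2m+p}=0$. Let $\Gamma,\Gamma'$ be gradings by groups $G,H$ for which every $\mathcal F^i$ is homogeneous. Suppose that the gradings they induce on $V$ commute.*

*Then there is $\theta\in\operatorname{Aut}_E(A)$, preserving the filtration and inducing the identity on $V$, such that $\theta\Gamma$ commutes with $\Gamma'$. If $G=H$ and the induced gradings coincide, we may take $\theta\Gamma=\Gamma'$.*

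The proof occupies the rest of this section. All linear maps in it are $E$-bimodule maps.

### The space of multiplications

Let $\mathfrak n$ be the nilpotent associative algebra of maps $a:V\to V$ with $a(V^i)\subseteq\bigoplus_{j>i}V^j$ for all $i$. Let $\mathcal U$ be the group $1+\mathfrak n$.

Let $M_n$ be the space of maps $V\otimes_EV\to V$ that send each $V^i\otimes_EV^j$ into $V^{i+j+n}$. Put
$$M_{\ge n}=\bigoplus_{l\ge n}M_l,\qquad M=M_{\ge0}.$$
We write $\mu\equiv_n\eta$ when $\mu-\eta\in M_{\ge n}$. We have $M_{\ge n}=0$ for large $n$. In characteristic $p$, the hypothesis gives $M_{\ge p}=0$.

For $u\in\mathcal U$, $a\in\mathfrak n$ and $\mu\in M$, put
$$u\cdot\mu=u\mu(u^{-1}\otimes u^{-1}),\qquad a*\mu=a\mu-\mu(a\otimes1)-\mu(1\otimes a).$$

### Exponentials

Let $\operatorname{ex}(T)=\sum T^i/i!$. The sum is over all $i\ge0$ in characteristic zero, and over $0\le i<p$ in characteristic $p$. The series $\operatorname{ex}(T)-1$ has a compositional inverse in $k[[T]]$. So every element of $\mathcal U$ equals $\operatorname{ex}(a)$ for some $a\in\mathfrak n$.

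**Lemma 3.2.** *We have $\operatorname{ex}(a)\cdot\mu\equiv_n\mu$ if and only if $a*\mu\in M_{\ge n}$. In that case*
$$\operatorname{ex}(a)\cdot\mu\equiv_{n+1}\mu+a*\mu.$$

*Proof.* Consider the operators $L\mu=a\mu$, $R_1\mu=\mu(a\otimes1)$ and $R_2\mu=\mu(1\otimes a)$ on $M$. They commute, and each maps $M_{\ge l}$ into $M_{\ge l+1}$. In characteristic $p$, any product of $p$ of them is therefore zero.

The identity $\operatorname{ex}(X+Y)=\operatorname{ex}(X)\operatorname{ex}(Y)$ holds in characteristic zero, and it holds modulo $(X,Y)^p$ in characteristic $p$. In both cases,
$$\operatorname{ex}(a)\cdot\mu=\operatorname{ex}(L)\operatorname{ex}(R_1)^{-1}\operatorname{ex}(R_2)^{-1}\mu=\operatorname{ex}(L-R_1-R_2)\mu.$$
Thus $\operatorname{ex}(a)\cdot\mu-\mu=(1+S)(a*\mu)$, where $S$ maps every $M_{\ge l}$ into $M_{\ge l+1}$. Both claims follow. ∎

### Projections

Grade $V\otimes_EV$ by $G$ using $\deg(v\otimes v')=\deg v\,\deg v'$. Let $\mathfrak n^G\subseteq\mathfrak n$ and $M^G\subseteq M$ be the subspaces of maps that preserve $G$-degrees. The group $\mathcal U^G=1+\mathfrak n^G$ preserves $M^G$.

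Define projections $P_G:\mathfrak n\to\mathfrak n^G$ and $P_G:M\to M^G$ as follows. If $z$ has degree $g$, then $(P_Gf)(z)$ is the degree $g$ part of $f(z)$. Define $\mathfrak n^H$, $M^H$, $\mathcal U^H$ and $P_H$ in the same way from $\Gamma'$.

The spaces $e_yV^ie_x$ have bases that are homogeneous for both gradings. In the resulting bases of matrix units, $P_G$ and $P_H$ are diagonal. Hence **they commute and preserve each $M_n$**. Moreover,
$$P_G(a*\mu)=(P_Ga)*\mu\qquad\text{for }\mu\in M^G.\tag{3.1}$$

To check (3.1), take $v,v'$ of degrees $g,h$. The degree $g'$ part of $av$ contributes to $\mu(av\otimes v')$ in degree $g'h$, and $g'h=gh$ only when $g'=g$. So the degree $gh$ part of $\mu(av\otimes v')$ is $\mu((P_Ga)v\otimes v')$. The term $\mu(v\otimes av')$ is treated in the same way. For the term $a\mu(v\otimes v')$, use that $\mu(v\otimes v')$ has degree $gh$. The argument does not require $G$ to be abelian.

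**Lemma 3.3.** *Let $\mu\in M^G$ and $\eta\in\mathcal U\cdot\mu$, with $\eta\equiv_n\mu$. Then there is $u\in\mathcal U^G$ with $u\cdot\mu\equiv_{n+1}P_G\eta$. The same holds with $H$ in place of $G$.*

*Proof.* Write $\eta=\operatorname{ex}(a)\cdot\mu$. By Lemma 3.2, we have $a*\mu\in M_{\ge n}$ and $\eta\equiv_{n+1}\mu+a*\mu$.

Put $b=P_Ga$. By (3.1), we have $b*\mu\in M_{\ge n}$ and $P_G\eta\equiv_{n+1}\mu+b*\mu$. Lemma 3.2 now shows that $u=\operatorname{ex}(b)$ works. ∎

**Lemma 3.4.** *If $\mu\in M^G$ and $\mu'\in M^H$ lie in the same $\mathcal U$-orbit, then $\mathcal U^G\cdot\mu$ meets $\mathcal U^H\cdot\mu'$.*

*Proof.* Suppose $\mu\equiv_n\mu'$, which holds for $n=0$. Put $\eta=P_G\mu'$. Since the projections commute, $P_H\eta=\eta$. Also
$$\eta\equiv_nP_G\mu=\mu\equiv_n\mu'.$$

Lemma 3.3, applied to $\mu$ and $\mu'$, gives $\mu_1\in\mathcal U^G\cdot\mu$ with $\mu_1\equiv_{n+1}\eta$. In particular $\mu_1\equiv_n\mu'$. Lemma 3.3 for $H$, applied to $\mu'$ and $\mu_1$, gives $\mu_1'\in\mathcal U^H\cdot\mu'$ with
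$$\mu_1'\equiv_{n+1}P_H\mu_1\equiv_{n+1}P_H\eta=\eta\equiv_{n+1}\mu_1.$$
Replace $(\mu,\mu')$ by $(\mu_1,\mu_1')$, and repeat until $M_{\ge n}=0$. ∎

### Proof of Theorem 3.1

Choose $\Gamma$-homogeneous bimodule complements of $\mathcal F^{i+1}$ in $\mathcal F^i$. They give an isomorphism $s:V\to J$ that splits the filtration and preserves $G$-degrees. Choose $s':V\to J$ in the same way for $\Gamma'$.

Transport the multiplication of $J$ along $s$ and $s'$. This gives $\mu\in M^G$ and $\mu'\in M^H$ with $\mu'=(s'^{-1}s)\cdot\mu$, where $s'^{-1}s\in\mathcal U$. By Lemma 3.4 there are $u\in\mathcal U^G$ and $u'\in\mathcal U^H$ with $u\cdot\mu=u'\cdot\mu'$. Call this multiplication $\eta$.

The maps $t=su^{-1}$ and $t'=s'u'^{-1}$ are algebra isomorphisms $(V,\eta)\to J$, and both split the filtration. The first preserves $G$-degrees and the second preserves $H$-degrees.

Extend $\theta=t't^{-1}$ to $A$ by the identity on $E$. Then $\theta\Gamma$ and $\Gamma'$ are the images under $t'$ of the two gradings of $V$. Both conclusions follow. ∎

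## 4. Proof of Theorem A

For an arrow $\alpha:x\to y$, the space $e_y(J/J^2)e_x$ is a line. It is therefore homogeneous for every grading $\Gamma$. Denote its degree by $w_\Gamma(\alpha)$. In any presentation adapted to $\Gamma$, the arrow $\alpha$ has this degree.

**Step 1: the filtration.** We choose a filtration that is homogeneous for every grading, satisfies the hypothesis on the characteristic in Theorem 3.1, and has the following property.

> (★) The associated graded algebra $V$ is generated by elements that are homogeneous for every grading $\Gamma$, with degrees depending only on $w_\Gamma$.

In cases (i) and (ii), take $m=1$ and $\mathcal F^i=J^i$. The classes of the arrows are the required generators.

In case (iii), let $\mathfrak a$ be the ideal generated by the spaces $e_yJ^2e_x$ for which there is an arrow $x\to y$. It is homogeneous for every grading. Take $m=0$, $\mathcal F^0=J$ and $\mathcal F^i=\mathfrak a^i$ for $i\ge1$. Then $\mathcal F^p\subseteq J^{2p}=0$.

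Fix any presentation. The algebra $V$ is generated by the classes of the arrows in $J/\mathfrak a$, together with the classes in $\mathfrak a/\mathfrak a^2$ of the paths $u$ belonging to bypasses $(\alpha,u)$.

An arrow $\alpha:x\to y$ spans $e_y(J/\mathfrak a)e_x$, so its class is homogeneous of degree $w_\Gamma(\alpha)$. An arrow $\beta:x\to y$ occurring in such a path $u$ has no bypass, so it spans $e_yJe_x$. Hence $u$ is homogeneous of degree $w_\Gamma(u)$. This proves (★).

By (★), any two gradings commute on $V$. Theorem 3.1 and Proposition 2.3 give a universal presentation $\nu_0$, whose kernel we call $I_0$. Theorem 3.1 and (★) also show that
$$\text{two $G$-gradings with $w_\Gamma=w_{\Gamma'}$ are conjugate under }\operatorname{Aut}_E(A).\tag{4.1}$$

**Step 2: assertion 1.** Let $\nu$ be a presentation with kernel $I$. Some $\theta\nu_0$ is adapted to $\Gamma_\nu$, and its arrows have degrees $w_{\Gamma_\nu}(\alpha)=w_I(\alpha)$. So $I_0=\ker\theta\nu_0$ is $w_I$-homogeneous.

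By (2.1), walks that are $\sim_{I_0}$-equivalent have the same $w_I$-weight. They are also parallel, so they are $\sim_I$-equivalent.

**Step 3: assertion 2.** For the presentation $\nu_0$ just constructed, this is Lemma 2.1(a). Let $\nu_1$ be any other presentation satisfying assertion 1. It has the same homotopy relation as $\nu_0$. By (4.1), we have $\theta_1\Gamma_{\nu_1}=\Gamma_{\nu_0}$ for some $\theta_1\in\operatorname{Aut}_E(A)$.

If $\theta\nu_0$ is adapted to a grading $\Gamma$, then so is $\theta\theta_1\nu_1$, by (2.2). Thus $\nu_1$ is universal, and Lemma 2.1(a) applies to it.

**Step 4: assertion 3.** For a normal subgroup $N$, the category $\widetilde A_{\nu_0}/N$ is the smash product of the grading obtained from $\Gamma_{\nu_0}$ by reducing degrees modulo $N$. It is a connected Galois covering of $A$. By assertion 2, every connected Galois covering is equivalent to one of these.

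It remains to recover $N$ from the covering $F$. Call a pair of objects $(c,c')$ over $(x,y)$ a *lift* of the arrow $\alpha:x\to y$ if
$$F(\operatorname{Hom}(c,c'))\cap J\not\subseteq J^2.$$
Equivalences of coverings preserve lifts. In $A\#\Gamma$, the lifts of $\alpha$ are the pairs $((x,s),(y,t))$ with $t^{-1}s=w_\Gamma(\alpha)$. Consequently a closed walk $\gamma$ at $x_0$ lifts to a closed walk in $\widetilde A_{\nu_0}/N$ exactly when $[\gamma]\in N$. ∎

### The intrinsic fundamental group

We recall the terminology of [CRS]. A grading of the $k$-category $A$ is *connected* if every group element is the degree of a closed walk at $x_0$ made of homogeneous morphisms. A *morphism* of connected gradings is a group homomorphism induced, on the degrees of such walks, by an element of $\operatorname{Aut}_E(A)$ that sends homogeneous morphisms to homogeneous morphisms. A connected grading is *universal* if it has exactly one morphism to each connected grading.

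By [CRS, §§2 and 4], the group of a universal grading is isomorphic to the intrinsic fundamental group $\Pi_1(A)$.

**Corollary 4.1.** *If $\operatorname{char}k=0$ and $Q$ has no parallel arrows, then $\Gamma_{\nu_0}$ is a universal grading in this sense. Hence $\Pi_1(A)\cong\pi_1(Q,I_0)$.*

*Proof.* First, every grading of the category $A$ is a grading in our sense. Indeed, multiplication by an element of $e_xAe_x$ of degree $\ne1$ has trace zero on $e_xAe_x$. In characteristic zero, this forces the element into the radical.

The grading $\Gamma_{\nu_0}$ is connected, since a closed walk $\gamma$ of $Q$ at $x_0$ has degree $[\gamma]$. Let $\Gamma$ be a connected grading, and choose $\theta\nu_0$ adapted to it.

A nonzero $\Gamma_{\nu_0}$-homogeneous morphism is a linear combination of images of mutually homotopic paths $\xi$. Its image under $\theta$ has $\Gamma$-degree $w_\Gamma(\xi)$. So $\theta$ induces the morphism $[\gamma]\mapsto w_\Gamma(\gamma)$.

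Any automorphism inducing a morphism sends $\nu_0(\alpha)$ to a homogeneous element of $J\setminus J^2$, which must have degree $w_\Gamma(\alpha)$. Thus the morphism is unique. ∎

## 5. Proof of Theorem C

**Assertion 1.** Take $\mathcal F^i=J^i$. Then $V$ is generated by $J/J^2$. So gradings that agree, or commute, on $J/J^2$ do the same on $V$. Apply Theorem 3.1 and Proposition 2.3. This proof also works in characteristic $p$ when $J^{p+2}=0$.

**Assertion 2.** We may assume $r\ge1$. For $n\ge r$, let $\mathcal F^n$ be the sum of all products $L_{i_1}\cdots L_{i_s}$ with
$$s\ge1,\qquad 0\le i_j<r,\qquad \sum_j(r+i_j)\ge n.$$
This is a filtration as in §3, with $m=r$, and it is homogeneous for every grading.

We have $\mathcal F^{r+i}=L_i$ for $0\le i\le r$. By construction, $V$ is generated by the spaces $V^{r+i}=L_i/L_{i+1}$ for $0\le i<r$. These are sums of spaces $e_y(L_i/L_{i+1})e_x$ of dimension at most one, each homogeneous for every grading. So any two gradings commute on $V$, and Theorem 3.1 and Proposition 2.3 apply.

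*Example.* If $J^{r+1}=0$, the ideals $L_i=J^2+\{c\in J:J^{r-i}c=0\}$ are homogeneous for every grading. They satisfy the hypothesis for $k\langle x,y\rangle/(xy,\,yx,\,x^a-y^b)$ whenever $2\le a<b$.

**Assertion 3.** We use the tangent space argument of [Ri]. Fix a basis $B$ of $J$ made of elements of the spaces $e_yJe_x$. Let $\mathfrak g=\operatorname{End}_{E\text{-}E}(J)$, with unit group $\mathcal G$. Both act on $\mathcal M=\operatorname{Hom}_{E\text{-}E}(J\otimes_EJ,J)$ by the formulas of §3. Let $O$ be the $\mathcal G$-orbit of the multiplication $\mu_J$ of $J$.

A map $d$ from $B$ to any group defines subspaces $\mathfrak g^d$ and $\mathcal M^d$ of degree-preserving maps. They are spanned by matrix units. Hence only finitely many pairs $(\mathfrak g^d,\mathcal M^d)$ occur.

The group $\mathcal G^d=\mathcal G\cap\mathfrak g^d$ acts on the variety $Y=O\cap\mathcal M^d$. Let $\mu\in Y$. Orbit maps are separable in characteristic zero, and the proof of (3.1) applies unchanged. Therefore
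$$T_\mu Y\subseteq(\mathfrak g*\mu)\cap\mathcal M^d=\mathfrak g^d*\mu=T_\mu(\mathcal G^d\cdot\mu).$$
So $Y$ is smooth at $\mu$, of the same dimension there as the orbit $\mathcal G^d\cdot\mu$. Every $\mathcal G^d$-orbit is thus open in $Y$, and there are finitely many orbits.

Given a grading $\Gamma$, choose $s\in\mathcal G$ such that $s(B)$ consists of homogeneous elements. Put $d(b)=\deg s(b)$ and $\mu=s^{-1}\cdot\mu_J\in O\cap\mathcal M^d$.

Suppose that another grading $\Gamma'$, with data $s',d',\mu'$, gives the same pair of subspaces, and that $\mu'=u\cdot\mu$ with $u\in\mathcal G^d$. Then $s'us^{-1}$ fixes $\mu_J$, so it defines an element of $\operatorname{Aut}_E(A)$. The components of $\Gamma$ and $\Gamma'$ are the images under $s$ and $s'$ of the summands of $J$ determined by the matrix blocks of $\mathfrak g^d$. Since $u$ preserves these summands, $s'us^{-1}$ carries the components of $\Gamma$ onto those of $\Gamma'$.

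Thus, up to $\operatorname{Aut}_E(A)$, only finitely many decompositions of $J$ into components occur. Choose one adapted presentation for each. These form a complete set, and Corollary 2.2 applies.

**Assertion 4.** One direction is Theorem A. For the other, we adapt the example of Geiss and de la Peña recalled in [L2].

Let $a_1,\dots,a_n$ be all the arrows $x\to y$, where $n\ge2$. Let $\xi$ be a shortest path from $y$ to $x$, and let $l\ge0$ be its length. It contains no $a_i$. Let $A$ be the monomial algebra with quiver $Q$ whose nonzero paths of length at least $2$ are the subpaths of $a_1\xi a_1$ and $a_2\xi a_2$.

Let $\Gamma$ be the grading by the free group on $Q_1$. Let $\Gamma'$ be the $\mathbb Z/2$-grading by the eigenspaces of the automorphism exchanging $a_1$ and $a_2$.

Put $X=e_y(J/J^2)e_x$ and $Z=e_x(J^l/J^{l+1})e_y$. For $a=\sum\lambda_ia_i\in X$, the dimension of $XZa\subseteq J^{l+2}/J^{l+3}$ is the number of nonzero scalars among $\lambda_1,\lambda_2$. So every $\theta\in\operatorname{Aut}_E(A)$ preserves $X_0=\langle a_3,\dots,a_n\rangle$ and permutes the lines $ka_1,ka_2$ of $X/X_0$.

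On $X/X_0$, the grading $\theta\Gamma$ therefore has components $ka_1$ and $ka_2$, whereas $\Gamma'$ has components $k(a_1\pm a_2)$. These gradings do not commute. By Proposition 2.3, $A$ has no universal cover. ∎

## 6. Proof of Theorem B

Now $\operatorname{char}k=p>0$. A *rescaling* is an automorphism of $kQ$ that multiplies each arrow by a nonzero scalar. Applying a rescaling to an ideal changes neither its homotopy relation nor its homogeneity for any weight.

### 6.1. The bound $J^{p+2}=0$ is optimal

Let $Q$ have vertices $s_0,\dots,s_{p-1},o,t_1,t_0$ and arrows
$$x_i:s_{i-1}\to s_i\ \ (1\le i<p),\qquad\alpha_i:s_i\to o\ \ (0\le i<p),$$
$$\beta_0:o\to t_0,\qquad\beta_1:o\to t_1,\qquad y:t_1\to t_0.$$
It has no oriented cycles or parallel arrows, and its longest path has length $p+2$. For $p=2$, the algebra constructed below is the characteristic $2$ example of [L1].

Put $a_i=\alpha_ix_i\cdots x_1$, $b_0=\beta_0$ and $b_1=y\beta_1$. Identify the vector space $W=e_{t_0}kQe_{s_0}$ with $k[X,Y]/(X^p,Y^2)$ by $b_ja_i\mapsto X^iY^j$. Path length corresponds to degree plus $2$. Every subspace of $W$ is an admissible ideal of $kQ$.

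Put $Z=X+Y$, so that $Z^{p-1}\ne0$ and $Z^p=0$. Consider the linear spans
$$I=\langle1,Z,\dots,Z^{p-1}\rangle,\qquad I'=\langle1-X^{p-1}Y,\ Z,\dots,Z^{p-1}\rangle.$$

Let $\varphi$ be the automorphism of $kQ$ given by
$$\alpha_i\mapsto\sum_{j=0}^{p-1-i}\frac1{j!}\,\alpha_{i+j}x_{i+j}\cdots x_{i+1},\qquad\beta_0\mapsto\beta_0+y\beta_1,$$
and fixing the other arrows. On $W$ it is multiplication by
$$\operatorname{ex}(X)(1+Y)=\operatorname{ex}(Z)+\frac{X^{p-1}Y}{(p-1)!}=\operatorname{ex}(Z)-X^{p-1}Y.$$
Since $ZX^{p-1}Y=0$, it follows that $\varphi(I)=I'$. Put $A=kQ/I'\cong kQ/I$.

The ideal $I$ is homogeneous for path length, which gives a $\mathbb Z$-grading of $A$. In any presentation adapted to this grading, all arrows have degree $1$. Its kernel is therefore homogeneous for length.

The ideal $I'$ is homogeneous for length modulo $p$, which gives a $\mathbb Z/p$-grading of $A$. It is not homogeneous for length. Otherwise this $p$-dimensional space would contain the $p+1$ independent elements $1,Z,\dots,Z^{p-1},X^{p-1}Y$.

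In every bypass $(\alpha,u)$, the length of $u$ lies between $2$ and $p$, so it is not congruent to $1$ modulo $p$. A presentation adapted to the $\mathbb Z/p$-grading therefore sends each arrow to a scalar multiple of its own class. Its kernel is a rescaling of $I'$, which is not homogeneous for length.

Since $\ker\theta\nu=\ker\nu$, no presentation $\nu$ is universal. By Proposition 2.3, $A$ has no universal cover. This proves Theorem B(1). ∎

### 6.2. A relation built from an affine group

For $p=2$, the following construction was suggested by the three-term relations of the Fomin–Kirillov algebra [FK].

Choose a prime power $q\equiv1\pmod p$ and an element $\zeta\in\mathbb F_q^\times$ of order $p$. Let $G$ be the group of maps $t\mapsto\zeta^it+b$ of $\mathbb F_q$. Let $G_i$ be the set of the $q$ elements with multiplier $\zeta^i$. Then $C=G_1$ is a conjugacy class of elements of order $p$. Fix a translation $\delta\ne1$ in $G_0$.

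Form a layered graph with vertices
$$(0,1),\qquad(i,h)\quad(0<i<p,\ h\in G_i),\qquad(p,\delta).$$
Draw one edge from each vertex of level $i-1$ to each vertex of level $i$. Give the edge $(i-1,h)\to(i,h')$ the label $h'h^{-1}\in C$. By reading labels, the paths from $(0,1)$ to $(p,\delta)$ correspond bijectively to the elements of
$$T=\{\tau=(g_p,\dots,g_1)\in C^p:\ g_p\cdots g_1=\delta\},\qquad|T|=q^{p-1}.$$

Replace each edge $e$ by an arrow $a_e$ and a parallel path $u_e$ of length $2$ through a new vertex. Call the resulting quiver $\Delta$. Choose a weight $w:\Delta_1\to G$ such that $w(a_e)=1$ and $w(u_e)$ is the label of $e$.

Let $W$ be the span of the paths of $\Delta$ from $(0,1)$ to $(p,\delta)$. For $\tau\in T$ and $S\subseteq\{1,\dots,p\}$, let $[\tau,S]$ be the path that follows $\tau$, using $u_e$ at the steps in $S$ and $a_e$ at the other steps. These paths form a basis of $W$. The path $[\tau,S]$ has length $p+|S|$. Its weight $\tau_S$ is the product of the $g_i$ with $i\in S$, in decreasing order of $i$. Put
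$$r=\sum_{\tau\in T}[\tau,\varnothing],\qquad z=\sum_{\tau\in T}[\tau,\{1,\dots,p\}].$$

For $c\in k$, let $\varphi_c$ be the automorphism that sends every $a_e$ to $a_e+cu_e$ and fixes the other arrows. Then
$$\varphi_c[\tau,S]=\sum_{S'\supseteq S}c^{|S'|-|S|}[\tau,S'].\tag{6.1}$$
In particular, $\varphi_c(z)=z$.

**Lemma 6.1.** *There is a subspace $K\subseteq W$ such that:*

* *(a) $K$ is homogeneous for $w$ and for length, and involves only lengths greater than $p$;*
* *(b) $\varphi_c(K)=K$ and $\varphi_c(r)\in r+c^pz+K$ for every $c\in k$;*
* *(c) $r$ and $z$ are linearly independent modulo $K$.*

*Proof.* Take $n\ge1$, integers $0<j_1<\dots<j_n\le p$ with $j_1<p$, and elements $h_1,\dots,h_n\in G$. Put
$$v(\mathbf j,\mathbf h)=\sum[\tau,S_n].$$
The sum runs over all $\tau\in T$ and all chains $S_1\subset\dots\subset S_n$ with $|S_i|=j_i$ and $\tau_{S_i}=h_i$ for every $i$. Let $K$ be the span of all these elements.

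The element $v(\mathbf j,\mathbf h)$ has weight $h_n$ and length $p+j_n$, which gives (a). By (6.1),
$$\varphi_cv(\mathbf j,\mathbf h)=v(\mathbf j,\mathbf h)+\sum_{j_n<j\le p}\ \sum_{h\in G}c^{j-j_n}v\big((\mathbf j,j),(\mathbf h,h)\big),$$
$$\varphi_cr=r+c^pz+\sum_{0<j<p}\ \sum_{h\in G}c^jv(j,h).$$
This gives (b).

For (c), let $\varepsilon:W\to k$ be the linear map sending every path to $1$. We claim that $\varepsilon(K)=0$. We count the terms in the sum defining $v(\mathbf j,\mathbf h)$.

If $j_n<p$, append $j_{n+1}=p$ and $h_{n+1}=\delta$, which does not change the number of terms. So we may assume $j_n=p$. The sum is empty unless $h_n=\delta$ and $h_i\in G_{j_i}$ for all $i$, so we assume these conditions too.

Fix a chain, and put $S_0=\varnothing$ and $j_0=0$. Choose the entries of $\tau$ successively on the sets $S_i\setminus S_{i-1}$. At stage $i$, all but one of the new entries can be chosen freely in $C$. The equation $\tau_{S_i}=h_i$ determines the remaining entry, and comparing multipliers shows that it lies in $C$.

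Thus the chain contributes $\prod_iq^{j_i-j_{i-1}-1}$ terms, a number that does not depend on the chain. The number of chains is a multiple of $\binom p{j_1}$, hence of $p$. This proves the claim.

On the other hand, $\varepsilon(r)=\varepsilon(z)=q^{p-1}=1$ in $k$. So $r,z\notin K$. They have different lengths and $K$ is homogeneous for length, so (c) follows. ∎

### 6.3. The algebra

Take two disjoint copies $\Delta^0,\Delta^1$ of $\Delta$, with corresponding data $W^i,K^i,r^i,z^i$ for $i=0,1$. Add a disjoint triangle consisting of an arrow $a_*$ and a parallel path $u_*$ of length $2$.

For each edge $e$ of either copy, add a new source $\sigma_e$, a new sink $\omega_e$, and four arrows
$$x_e:\sigma_e\to s(a_e),\quad x'_e:\sigma_e\to s(a_*),\quad y_e:t(a_e)\to\omega_e,\quad y'_e:t(a_*)\to\omega_e,$$
where $s(\cdot)$ and $t(\cdot)$ denote source and target.

The resulting quiver $Q$ is connected. No path passes through a source or a sink, so the only bypasses are the $(a_e,u_e)$ and $(a_*,u_*)$. Hence $Q$ has no double bypass. Put
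$$\rho_e=y_ea_ex_e-y'_ea_*x'_e,\qquad\rho'_e=y_eu_ex_e-y'_eu_*x'_e.$$

For $b\in k$, let $I(b)$ be the admissible ideal generated by:

* all paths of length $2p+1$;
* all $\rho_e$ and $\rho'_e$;
* the spaces $K^i$ and the elements $r^i+(b-i)z^i$, for $i=0,1$.

The paths from $\sigma_e$ to $\omega_e$ are the four paths occurring in $\rho_e$ and $\rho_e'$. The paths from the first to the last vertex of $\Delta^i$ stay inside $\Delta^i$. All these paths have length at most $2p$. Inspecting the endpoints of the generators therefore gives
$$e_{\omega_e}I(b)e_{\sigma_e}=k\rho_e+k\rho'_e,\qquad I(b)\cap W^i=K^i+k\big(r^i+(b-i)z^i\big).\tag{6.2}$$

For a family of scalars $\mathbf c=(c_e)$ indexed by the edges and by $*$, let $\varphi_{\mathbf c}$ send each $a_e$ to $a_e+c_eu_e$ and fix the other arrows. If all entries of $\mathbf c$ equal $c$, then $\varphi_{\mathbf c}(\rho_e)=\rho_e+c\rho_e'$, and Lemma 6.1(b) gives
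$$\varphi_{\mathbf c}(I(b))=I(b+c^p).\tag{6.3}$$

Put $A=kQ/I(0)$. Then $J^{2p+1}=0$, and every $I(b)$ is the kernel of a presentation of $A$.

Any presentation of $A$ differs from the canonical one by an automorphism of $kQ$ that fixes the vertices. By the list of bypasses, every such automorphism has the form $D\varphi_{\mathbf c}$ with $D$ a rescaling. So the homotopy relations of the presentations of $A$ are those of the ideals $\varphi_{\mathbf c}(I(0))$.

### 6.4. Assertion 1 of Theorem A fails

Say that an ideal has *property $H_i$* if some path occurring in $r^i$ is homotopic to some path occurring in $z^i$.

**Claim 1.** *For $i=0,1$, the ideal $I(i)$ does not have property $H_i$.*

Fix $g\in C$. Define a weight $w_i:Q_1\to G$ as follows.

* On $\Delta^i$, use the weight $w$.
* On $\Delta^{1-i}$ and on the triangle, give each $a_e$ weight $1$ and each $u_e$ weight $g$.
* Give $x'_e$ and $y'_e$ weight $1$.
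* Choose $t_e\in G$ with $t_ew_i(u_e)t_e^{-1}=g$, which is possible because $C$ is a conjugacy class. Give $y_e$ weight $t_e$ and $x_e$ weight $t_e^{-1}$.

All $\rho_e$ and $\rho'_e$ are $w_i$-homogeneous, and so are $K^i$ and $r^i$. On $\Delta^{1-i}$, the path $[\tau,S]$ has weight $g^{|S|}$, and $g^p=1$. So the remaining generators of $I(i)$ are homogeneous too.

By (2.1), $w_i$ is constant on the homotopy classes of $I(i)$. The paths of $r^i$ have weight $1$, while those of $z^i$ have weight $\delta\ne1$. This proves Claim 1.

**Claim 2.** *Every ideal $I=\varphi_{\mathbf c}(I(0))$ has property $H_0$ or property $H_1$.*

By (6.2), the space $e_{\omega_e}Ie_{\sigma_e}$ has the basis
$$\rho_e+(c_e-c_*)\,y_eu_ex_e,\qquad\rho'_e.$$
Each of these two elements involves a path that does not occur in the other. Hence both are minimal relations. By cancellation, $a_e\sim_Iu_e$ if and only if $a_*\sim_Iu_*$. Also, $a_e\sim_Iu_e$ whenever $c_e\ne c_*$.

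So if some $c_e$ differs from $c_*$, then $a_f\sim_Iu_f$ for every edge $f$, and both properties hold.

Otherwise $I=I(b)$ for some $b$, by (6.3). Choose $i\in\{0,1\}$ with $b\ne i$. Write $r^i+(b-i)z^i$ as a sum of minimal relations with disjoint supports. If $H_i$ failed, none of these would involve paths from both $r^i$ and $z^i$. Then $r^i$ and $z^i$ would both lie in $I(b)$, contradicting (6.2) and Lemma 6.1(c). This proves Claim 2.

By Claim 1, a homotopy relation contained in both $\sim_{I(0)}$ and $\sim_{I(1)}$ has neither property. By Claim 2, it is not the homotopy relation of any presentation of $A$. So assertion 1 of Theorem A fails for $A$.

### 6.5. No finite family of coverings suffices

Choose a weight with values in $\mathbb Z/p$ for which every $u_e$, and $u_*$, has weight $1$, and every arrow outside these paths has weight $0$. Each $I(b)$ is homogeneous for it. This gives a grading $\Gamma_b$ of $A\cong kQ/I(b)$.

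Since $a_e$ and $u_e$ have different degrees, the kernel of a presentation adapted to $\Gamma_b$ is a rescaling of $I(b)$. The field $k$ is infinite. By Corollary 2.2, it therefore suffices to show that $D(I(b))=I(b')$, with $D$ a rescaling, forces $b=b'$.

Write $D(a_e)=\lambda_ea_e$ and $D(u_e)=\kappa_e\lambda_eu_e$. By (6.2), the elements $D\rho_e$ and $D\rho_e'$ are multiples of $\rho_e$ and $\rho_e'$ respectively. Hence every $\kappa_e$ equals $\kappa:=\kappa_*$. On $W^i$ we thus have
$$D[\tau,S]=\lambda_\tau\kappa^{|S|}[\tau,S]$$
for some nonzero scalars $\lambda_\tau$.

By (6.2) again, there is a scalar $\lambda$ such that
$$D\big(r^i+(b-i)z^i\big)\in\lambda\big(r^i+(b'-i)z^i\big)+K^i.$$
Comparing terms of length $p$ gives $\lambda_\tau=\lambda$ for all $\tau$. Since $z^i\notin K^i$, it follows that
$$\kappa^p(b-i)=b'-i\qquad(i=0,1).$$
Subtracting these two equations gives $\kappa^p=1$, and then $b=b'$. This completes the proof of Theorem B. ∎

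**Remark.** Theorem A contains both main theorems of [L1]. It also contains the main theorem of [L2] in characteristic zero, but does not cover that theorem in small characteristic. For odd $p$, I do not know whether the bound in case (ii) is optimal for assertion 1 taken alone. It is optimal for assertion 2, and the bound in case (iii) is optimal for each of assertions 1 and 2.
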